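# A short proof that list $C_k$-coloring of $P_9$-free graphs takes linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Huang, Rzążewski, Spirkl and Zhong proved that List $C_k$-Coloring is solvable in polynomial time on $P_9$-free graphs for $k=5$, $k=7$ and $k\ge 9$. We give a short proof: it suffices to guess the colors of a constant number of vertices, found by breadth-first search, and to solve one 2-SAT instance per guess. The running time drops from $O(kn^{111})$ to $O(k(n+m))$. For odd $k\geq 5$ the argument extends to $P_{k+4}$-free graphs.

## 1. Introduction

Graphs are finite and simple, and the input graph $G$ has $n$ vertices and $m$ edges. A graph is *$P_t$-free* if it has no induced path on $t$ vertices. The cycle $C_k$ has vertex set $\mathbb Z_k$, whose elements we call *colors*, and $i$ is adjacent to $i\pm1$. Given lists $L(v)\subseteq\mathbb Z_k$, an *$L$-coloring* of $G$ is a map $f$ such that $f(v)\in L(v)$ for every vertex $v$ and $f(v)-f(w)=\pm1$ for every edge $vw$. List $C_k$-Coloring asks whether an $L$-coloring exists.

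**Theorem 1.** *Let $k\in\{5,7\}$ or $k\ge9$. Given a $P_9$-free graph $G$ with lists $L(v)\subseteq \mathbb Z_k$, one can find an $L$-coloring, or decide that there is none, in time $O(k(n+m))$. The implied constant does not depend on $k$.*

### Previous results

Polynomial-time solvability for these values of $k$ is the main theorem of Chudnovsky, Huang, Rzążewski, Spirkl and Zhong [4]. They obtain time $O(n^{12k+3})$, and by a further argument $O(kn^{111})$. Their proof builds on the 3-coloring algorithm for $P_7$-free graphs of Bonomo et al. [2], and it has five phases and nine claims. It constructs a layer structure using the domination theorem of Camby and Schaudt [3]. It then eliminates "bad paths" in four rounds of $n^{O(k)}$-way branching, rebuilding the layers each time. Finally it analyzes the components of the outer layers case by case. I know of no other proof.

On $P_t$-free graphs with arbitrary fixed $t$, Okrasa and Rzążewski [7] solve List $C_k$-Coloring in quasipolynomial time $n^{O(\log^2 n)}$. Piecyk [8] solves List $C_{2r+1}$-Coloring, $r\ge2$, in polynomial time on graphs of diameter at most $r+1$, also through 2-SAT. Neither result implies the theorem of [4].

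### What is new

Our proof consists of two short lemmas and their combination (Sections 2–4). The only outside result it uses is that a satisfying assignment of a 2-SAT formula can be found, or shown not to exist, in linear time [1].

1. **Bad paths need not be eliminated.** A single extremal path, chosen without looking at the lists, comes within distance two of the middle vertex of every bad path with the same root (Lemma 2). This replaces the domination theorem, the layer structures and all branching over vertices.
2. **Distance two from a colored vertex is close enough.** Lists $\{i-2,i,i+2\}$ can be encoded in 2-SAT directly, in every graph (Lemma 4). In [4] such lists are allowed only on a stable set with restricted neighboring lists. Removing this restriction removes the case analysis.

The linear running time is also new. So, to my knowledge, is the extension in Section 5, which is not needed for Theorem 1.

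Three ideas are borrowed. The extremal choice that produces an induced $P_9$ in Lemma 2 occurs in one case of Phase III of [4]. The deletion of the colors $i\pm3$ in Section 4 comes from Phase IV of [4]. The use of 2-SAT for lists of size two goes back to Edwards [5].

## 2. A bounded set that controls the graph

In this section $G$ is connected, $d$ denotes distance, and $N(u)$ is the set of neighbors of $u$.

Say that $u$ **controls** $v$ if $d(u,v)\le2$, or if every neighbor of $v$ is at distance $2$ from $u$.

A **leg** at $u$ is a path $u,x,a,b,c$ with $d(u,b)=3$ and $d(u,c)\ge3$. The distances from $u$ exclude every chord except $ac$, so in a triangle-free graph every leg is induced.

For each vertex $u$, fix a leg $u,x,a,b,c$ with $|N(u)\cap N(a)|$ minimum, and let $Q_u$ be its vertex set. If there is no leg at $u$, let $Q_u=\{u\}$.

**Lemma 2.** *Let $G$ be triangle-free and $P_9$-free. If $u$ does not control $v$, then $d(Q_u,v)<d(u,v)$.*

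*Proof.* There is a leg $u,x',a',b',c'$ with $d(b',v)=d(u,v)-3$. Indeed, if $d(u,v)\ge4$, take the first five vertices of a shortest path from $u$ to $v$. If $d(u,v)=3$, take a shortest path from $u$ to $b'=v$, and append a neighbor $c'$ of $v$ that is not at distance $2$ from $u$.

In particular, $Q_u$ comes from a leg $u,x,a,b,c$. It suffices to show that one of $a',b',c'$ has a neighbor in $Q_u$. Then $d(Q_u,b')\le2$, and hence $d(Q_u,v)\le d(u,v)-1$.

Suppose that none of $a',b',c'$ has a neighbor in $Q_u$. Then none of them lies in $Q_u$. The vertex $x$ belongs to $N(u)\cap N(a)$ but not to $N(a')$. So, by minimality, some $y\in N(u)\cap N(a')$ is not adjacent to $a$. Also $y\notin Q_u$, since $y$ is a neighbor of $a'$. Consider the path
$$c,\ b,\ a,\ x,\ u,\ y,\ a',\ b',\ c'.$$
Its two halves are legs at $u$, so they are induced. By our supposition, any chord must therefore join $y$ to one of $x,a,b,c$. But $y$ is not adjacent to $x$, since $G$ is triangle-free. It is not adjacent to $a$, by its choice. It is not adjacent to $b$ or $c$, since these are at distance at least $3$ from $u$. So the path is an induced $P_9$, a contradiction. ∎

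Let $S_0$ consist of one arbitrary vertex, and put
$$S_{j+1}=\bigcup_{u\in S_j}Q_u,\qquad S=S_5 .$$
These sets are nested, each induces a connected subgraph, and $|S|\le5^5$.

**Corollary 3.** *If $G$ is triangle-free and $P_9$-free, then every vertex is controlled by some vertex of $S$.*

*Proof.* Suppose that no vertex of $S$ controls $v$. Shortest paths are induced, so $d(S_0,v)\le7$. For $0\le j\le4$, Lemma 2 applied to a vertex of $S_j$ nearest to $v$ gives $d(S_{j+1},v)<d(S_j,v)$. Hence $d(S,v)\le2$, so some vertex of $S$ controls $v$, a contradiction. ∎

## 3. A reduction to 2-SAT

For a color $i$ and an integer $\ell\ge0$, let
$$B_\ell(i)=\{i-\ell,\ i-\ell+2,\ \dots,\ i+\ell\}\subseteq\mathbb Z_k .$$
This is the set of ends of the walks of length $\ell$ from $i$ in $C_k$. In particular, $B_1(i)=\{i-1,i+1\}$ and $B_2(i)=\{i-2,i,i+2\}$. The hypothesis on $k$ in Theorem 1 says exactly that
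$$2,\ 4,\ 6,\ 8\ \text{ are nonzero in }\mathbb Z_k. \tag{1}$$

**Lemma 4.** *Assume (1). Let $G$ be any graph in which every list either has at most two colors or equals $B_2(i)$ for some $i$. Then one can find an $L$-coloring, or decide that there is none, in time $O(n+m)$.*

*Proof.* We may assume that no list is empty. By (1), $B_2(p-1)\cap B_2(p+1)=\{p-1,p+1\}$ for every color $p$. Taking $p=f(v)$, we see that $f(v)$ and $f(w)$ are adjacent if and only if
$$f(v)\in B_1(j)\ \Longrightarrow\ f(w)\in B_2(j)\qquad\text{for every color } j. \tag{2}$$
We encode the choice of $f(v)\in L(v)$ by Boolean variables so that the statement "$f(v)\in A$" is a literal or a constant whenever $A$ is $B_1(j)$ or $B_2(j)$.

If $|L(v)|\le2$, at most one variable is needed, and the requirement holds for every set $A$.

If $L(v)=\{i-2,i,i+2\}$, use two variables, meaning "$f(v)=i-2$" and "$f(v)=i+2$", and a clause saying that they are not both true. If both are false, then $f(v)=i$. Now "$f(v)\in A$" is a literal or a constant unless $A\cap L(v)$ is $\{i\}$ or $\{i-2,i+2\}$. Neither exception occurs when $A$ is $B_1(j)$ or $B_2(j)$:

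- If $i\in A$, then $i-2\in A$ or $i+2\in A$, because $A$ is a progression with difference $2$ and at least two terms.
- If $i-2,i+2\in A$, then two elements of $A$ have difference $4$. By (1), $4\notin\{2,0,-2,-4\}$ in $\mathbb Z_k$. So $A$ has three terms, of which $i-2$ is the first and $i+2$ is the last. Hence $i\in A$.

Thus every implication in (2) is a clause with at most two literals. For an edge $vw$, only the at most six colors $j$ adjacent to a color of $L(v)$ matter. We obtain a 2-SAT formula of size $O(n+m)$ whose solutions are the $L$-colorings, and we solve it by [1]. ∎

## 4. Proof of Theorem 1

We treat components separately, so assume that $G$ is connected.

**Step 1: find $S$.** Compute the set $S$ of Section 2. If some vertex is controlled by no vertex of $S$, then $G$ has a triangle by Corollary 3. Since $C_k$ has none, we answer no.

**Step 2: guess the colors on $S$.** Since $G[S]$ is connected, it has at most $k\,2^{|S|-1}=O(k)$ $L$-colorings, and they can be listed along a spanning tree. For each such coloring $g$, put
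$$L_g(v)=L(v)\ \cap \bigcap_{s\in S:\ d(s,v)\le3} B_{d(s,v)}\bigl(g(s)\bigr).$$
Colorings map walks to walks, so every $L$-coloring of $G$ that extends $g$ is an $L_g$-coloring. Conversely, every $L_g$-coloring is an $L$-coloring. It therefore suffices to solve each instance $(G,L_g)$.

**Step 3: apply Lemma 4.** If $d(S,v)\le2$, then $L_g(v)$ already has the form required by Lemma 4.

Otherwise, let $s\in S$ control $v$, and put $i=g(s)$. Every neighbor $w$ of $v$ is at distance $2$ from $s$, and $d(s,v)=3$. Hence
$$L_g(w)\subseteq\{i-2,i,i+2\},\qquad L_g(v)\subseteq\{i-3,i-1,i+1,i+3\}.$$
By (1), $i+4\notin\{i-2,i,i+2\}$. So if $v$ has color $i+3$, then all its neighbors have color $i+2$, which is also adjacent to $i+1$. Thus, if $i+1\in L_g(v)$, deleting $i+3$ from $L_g(v)$ does not change the answer. Symmetrically, if $i-1\in L_g(v)$, we delete $i-3$. Now $|L_g(v)|\le2$. After doing this for each such $v$ in turn, we solve the instance by Lemma 4.

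**Running time.** To compute $Q_u$, run a breadth-first search from $u$ and mark the vertices at distance $3$ that have a neighbor at distance at least $3$. Then minimize $|N(u)\cap N(a)|$ over the vertices $a$ at distance $2$ that have a marked neighbor. This takes time $O(n+m)$. Since $|S|$ is bounded, time $O(n+m)$ also suffices to find $S$, the distances from its vertices, and the vertices that they control.

Store the lists in an $n\times k$ table, in time $O(kn)$. Each $L_g(v)$ has at most four candidate colors, so each of the $O(k)$ choices of $g$ costs $O(n+m)$. The total is $O(k(n+m))$. ∎

**Remark on the constant.** The bound $|S|\le5^5$ gives a very large constant, which is easy to reduce. A connected graph of radius $\rho$ has an induced path on $2\rho-1$ vertices [6], so $G$ has radius at most $4$. If $S_0$ consists of a central vertex, found in time $O(nm)$, then the proof of Corollary 3 works for $S=S_2$. This set has at most $1+4+16=21$ vertices, so at most $2^{20}k$ instances of 2-SAT are needed.

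## 5. A by-product: longer paths for odd cycles

For fixed odd $k\ge5$, the results of [4] give a polynomial-time algorithm on $P_t$-free graphs when $t\le\max(9,k-1)$. The range $t\le k-1$ follows from Section 4 of that paper. Our argument reaches $t=k+4$. For example, it covers $C_7$ on $P_{11}$-free graphs.

**Theorem 5.** *For every fixed odd $k\ge5$, List $C_k$-Coloring is solvable in time $O(n+m)$ on $P_{k+4}$-free graphs.*

*Proof.* Write $k=2r+1$ with $r\ge2$, and assume that $G$ is connected.

*The set $S$.* Now say that $u$ controls $v$ if $d(u,v)\le r$ or every neighbor of $v$ is at distance $r$ from $u$. A leg is now a path $u,x,a,\dots,b,c$ with $r+2$ edges such that $d(u,b)=r+1\le d(u,c)$. Choose $Q_u$ as before, by minimizing $|N(u)\cap N(a)|$.

Suppose that $G$ is triangle-free and $u$ does not control $v$. As in Lemma 2, there is a leg $u,x',a',\dots,b',c'$ with $d(b',v)=d(u,v)-r-1$. One of $a',\dots,b',c'$ has a neighbor in $Q_u$, since otherwise the same choice of $y$ gives an induced path
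$$c,b,\dots,a,x,u,y,a',\dots,b',c'$$
on $2r+5=k+4$ vertices. Each of $a',\dots,b',c'$ is within distance $r-1$ of $b'$. So $d(Q_u,b')\le r$, and hence $d(Q_u,v)<d(u,v)$.

The diameter of $G$ is at most $2r+3$. As in Corollary 3, every vertex is therefore controlled by a vertex of $S=S_{r+3}$, a connected set of size at most $(r+3)^{r+3}$.

Perform Steps 1 and 2 of Section 4, using distances up to $r+1$ in the definition of $L_g$. For each vertex $v$ we obtain a color $i$ and a set $I_v\supseteq L_g(v)$ such that either

- $I_v=B_r(i)$, or
- $I_v=B_{r+1}(i)$, and $L_g(w)\subseteq B_r(i)$ for every neighbor $w$ of $v$.

*The formula.* Arrange the colors on a circle in the order $0,2,4,\dots,2k-2$. Then $I_v$ is an arc of $r+1$ or $r+2$ colors. Since $2r=-1$ in $\mathbb Z_k$, two colors are adjacent in $C_k$ exactly when they are $r$ steps apart on this circle. This is the largest possible distance, so they are adjacent exactly when no arc of $r$ colors contains both. The constraint for an edge $vw$ is thus
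$$f(v)\notin A\quad\text{or}\quad f(w)\notin A\qquad\text{for every arc $A$ of $r$ colors.} \tag{3}$$

The two ends of $I_v$ are adjacent in $C_k$, so $A$ cannot contain both. Hence $A\cap I_v$ is an initial or final segment of $I_v$, possibly empty, unless $A$ lies in the interior of $I_v$. In that exceptional case, counting colors gives $I_v=B_{r+1}(i)$ and $A=B_{r-1}(i)$. Then $A$ is disjoint from $B_r(i)\supseteq L_g(w)$, so the clause (3) holds automatically and we drop it. The same applies with $v$ and $w$ exchanged.

Write $I_v=(c_1,\dots,c_\ell)$ in order along the arc, and let the variable $z_{v,j}$ mean $f(v)\in\{c_1,\dots,c_j\}$. Set $z_{v,0}$ false and $z_{v,\ell}$ true. For $1\le j\le\ell$, add the clause $z_{v,j-1}\Rightarrow z_{v,j}$, and add its converse if $c_j\notin L_g(v)$. These clauses encode exactly the choice of $f(v)\in L_g(v)$. Membership in an initial or final segment is a literal or a constant, so the remaining clauses (3) have at most two literals. For fixed $k$, we have a bounded number of 2-SAT formulas, each of size $O(n+m)$. ∎

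## References

1. B. Aspvall, M. F. Plass, R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inform. Process. Lett.* 8 (1979), 121–123.
2. F. Bonomo, M. Chudnovsky, P. Maceli, O. Schaudt, M. Stein, M. Zhong. Three-coloring and list three-coloring of graphs without induced paths on seven vertices. *Combinatorica* 38 (2018), 779–801.
3. E. Camby, O. Schaudt. A new characterization of $P_k$-free graphs. *Algorithmica* 75 (2016), 205–217.
4. M. Chudnovsky, S. Huang, P. Rzążewski, S. Spirkl, M. Zhong. Complexity of $C_k$-coloring in hereditary classes of graphs. *Inform. and Comput.* 292 (2023), 105015. Extended abstract in *ESA 2019*, LIPIcs 144, 31:1–31:15.
5. K. Edwards. The complexity of colouring problems on dense graphs. *Theoret. Comput. Sci.* 43 (1986), 337–343.
6. P. Erdős, M. Saks, V. T. Sós. Maximum induced trees in graphs. *J. Combin. Theory Ser. B* 41 (1986), 61–79.
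7. K. Okrasa, P. Rzążewski. Complexity of the list homomorphism problem in hereditary graph classes. *STACS 2021*, LIPIcs 187, 54:1–54:17. arXiv:2010.03393.
8. M. Piecyk. $C_{2k+1}$-coloring of bounded-diameter graphs. *MFCS 2024*. arXiv:2403.06694.
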